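\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Global boundedness and stabilization in a three-dimensional model for urban crime with rapidly diffusing attractiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper deals with the Neumann problem for the urban crime model of Short {\it et al.},
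\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\\[1mm]
v_t=D\Delta v+uv-v+B_2(x,t),
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^3$. For each positive
$\chi<\frac23\big(\frac{11+2\sqrt{10}}{9}\big)^2=2.47...$, and thus for the value $\chi=2$ prescribed by the model, we find $D_0=D_0(\chi,\Omega)$ such that for $D\ge D_0$ all classical solutions are global. The number $D_0$ depends neither on the initial data nor on the bounded nonnegative sources $B_1$ and $B_2$. No smallness, symmetry, convexity or additional damping is required.

If $\io B_2$ stays away from zero, then all solutions eventually obey one and the same pointwise bound. For constant positive sources with $\chi^2B_1\le 4D(B_1+B_2)^2$, they converge to the homogeneous equilibrium.

The proof rests on an estimate of $u$ by a small power of $v$. This is obtained by rescaling from a Liouville theorem for the system $U_t=\Delta U-\chi\nabla\cdot(U\nabla\ln V)$, $\Delta V+UV=0$.\\[5pt]
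{\bf Keywords:} urban crime, logarithmic sensitivity, global existence, Liouville theorem\\
{\bf MSC (2020):} 35K51 (primary); 35B40, 35B45, 35B53, 35Q91 (secondary)
\end{abstract}

\section{Introduction}

In the description of residential burglary due to Short {\it et al.}~\cite{Short}, offenders with density $u$ drift toward places of high attractiveness $v$. Each burglary removes an offender and makes the site more attractive, while attractiveness spreads to the neighborhood and fades. This leads to the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\qquad & x\in\Omega,\ t>0,\\[1mm]
v_t=D\Delta v+uv-v+B_2(x,t), & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0, & x\in\pO,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
in a domain $\Omega\subset\R^n$, where $D>0$ is the ratio of the two diffusivities. The derivation in \cite{Short} forces $\chi=2$. The basic analytical question is whether the feedback between taxis and the nonlinear production $uv$ can turn a crime hotspot into a singularity.

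Rodr\'iguez and Winkler \cite{RW}, whose work is our starting point, showed that this does not happen when $n=1$ and $D=1$, whatever the size of $\chi$ (see also \cite{WWF}). For $n\ge2$ and $D=1$, classical solutions are known to be global if $\chi<\frac2n$ (\cite{Freitag}, \cite{ShenLi}), or if the data satisfy smallness conditions (\cite{TW}, \cite{AKL}). For larger $\chi$, radial renormalized solutions have been constructed in two and three dimensions (\cite{Win19}, \cite{JY}), but these are not known to be free of singularities. Large-data classical solutions exist for all $n$ and $\chi$ once a sufficiently strong quadratic damping is added to the first equation. This is due to Li and Xiang \cite{LX}, who also give a recent account of the literature. We are not aware of any result on global classical solvability for arbitrary data when $n=3$ and $\chi=2$, for any value of $D$.

More is known for the Keller--Segel system with logarithmic sensitivity, in which the signal is produced at the linear rate $u$. In the plane, Ahn and Hwang \cite{AH} have recently excluded blow-up for all $\chi$. In convex three-dimensional domains, solutions are global if $\chi\le\frac43$ (\cite{AKL}). Closest in spirit to the present paper are results of Fujie and Senba, who exploit a separation of the two time scales. They treat radial planar solutions with a fast signal equation in \cite{FS16}, and convex domains with a fast cell equation in \cite{FS18}.

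For (\ref{0}), a fast signal does not lead to a regular limit problem. Writing $u=DU$, letting $D\to\infty$ and keeping only the principal terms, one formally arrives at
\begin{equation}\label{lim}
U_t=\Delta U-\chi\nabla\cdot(U\nabla\ln V),\qquad \Delta V+UV=0,\qquad V>0.
\end{equation}
The second equation does not determine $V$, and it is solvable only under a spectral condition on $U$. Since the data may be arbitrarily large compared with $D$, taking $D$ large does not weaken the coupling either. Moreover, if $\chi>1$ and $p>1$, then for no choice of $D$ and $q$ do the gradient terms in $\frac{d}{dt}\io u^pv^{q}$ form a nonpositive quadratic expression.

\medskip\noindent
{\bf Main results.}\quad
Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary. We suppose that
\begin{equation}\label{B}
0\le B_i\in L^\infty(\Omega\times(0,\infty))\cap C^\vartheta_{loc}(\bom\times[0,\infty))
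\quad\mbox{for $i\in\{1,2\}$ and some $\vartheta\in(0,1)$,}
\end{equation}
and that
\begin{equation}\label{init}
u_0\in C^0(\bom),\quad 0\le u_0\not\equiv0,\qquad v_0\in W^{1,\infty}(\Omega),\quad v_0>0\ \mbox{ in }\bom.
\end{equation}
Our principal result rules out blow-up as soon as $D$ exceeds a threshold which is independent of all these data.

\begin{theo}\label{T1}
Let
\begin{equation}\label{chi}
0<\chi<\chi_\star:=\frac23\Big(\frac{11+2\sqrt{10}}{9}\Big)^2=2.4702...
\end{equation}
Then there exists $D_0=D_0(\chi,\Omega)>0$ such that whenever $D\ge D_0$ and (\ref{B}) and (\ref{init}) hold, the problem (\ref{0}) has a unique global classical solution with
\[
u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\qquad
v\in\bigcap_{r>3}C^0([0,\infty);W^{1,r}(\Omega))\cap C^{2,1}(\bom\times(0,\infty)).
\]
Both components are positive in $\bom\times(0,\infty)$.
\end{theo}

To obtain bounds which are uniform in time we use the hypothesis
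\begin{equation}\label{H}
\inf_{t>0}\io B_2(\cdot,t)>0 \tag{H}
\end{equation}
from \cite{RW}. Under this condition, the eventual size of a solution does not depend on its initial size.

\begin{theo}\label{T2}
Assume (\ref{chi}), (\ref{B}) and (\ref{H}), and let $D\ge D_0$. Then there exists $C>0$ such that for each $(u_0,v_0)$ fulfilling (\ref{init}) one can find $t_0>0$ with
\[
u(x,t)\le C\quad\mbox{and}\quad \frac1C\le v(x,t)\le C\qquad\mbox{for all $x\in\Omega$ and $t>t_0$.}
\]
In particular, every solution is bounded in $\Omega\times(0,\infty)$.
\end{theo}

This allows us to identify the large time behavior in a situation in which offenders keep entering the system.

\begin{theo}\label{T3}
Assume (\ref{chi}) and (\ref{init}), let $D\ge D_0$, and let $B_1$ and $B_2$ be positive constants such that
\begin{equation}\label{stab}
\chi^2B_1\le4D(B_1+B_2)^2.
\end{equation}
Then $u(\cdot,t)\to\frac{B_1}{B_1+B_2}$ and $v(\cdot,t)\to B_1+B_2$ in $L^\infty(\Omega)$ as $t\to\infty$.
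\end{theo}

Let us be precise about the scope of these statements. The number $D_0$ comes from a compactness argument and is not explicit, so we do not decide the case $D=1$. Some restriction on $D$ is to be expected. Indeed, with $q:=5|x|^2-4t$, the functions
\[
u=\frac2q-\frac{32t}{q^2},\qquad v=\frac2q
\]
solve $u_t=\Delta u-2\nabla\cdot(\frac uv\nabla v)-uv$, $v_t=\frac15\Delta v+uv$ in $\R^3\times(-\infty,0)$ and blow up at $t=0$. We do not claim that $\chi_\star$ is optimal. However, the Liouville property of (\ref{lim}) on which we rely fails for $\chi=4$ in $\R^3$, where $V=(1+|x|^2)^{-1/2}$, $U=3V^4$ is a steady state. It also fails for $\chi=2$ in $\R^4$, where $V=(1+|x|^2)^{-1}$, $U=8V^2$ is one.

\medskip\noindent
{\bf Outline.}\quad
All three theorems rest on the estimate $u\le Cv^\theta$ with $\theta=D^{-1/4}$ (Lemma \ref{lem_point}). We prove it by rescaling around a maximum of $uv^{-\theta}$, following the blow-up method of Gidas and Spruck \cite{GS2}. The exponent has two tasks. Since $\theta\ln D\to0$, the rescaled density is bounded. Since $\theta D\to\infty$, the rescaled attractiveness cannot keep growing on its own fast time scale. Together these facts lead to a relaxed form of (\ref{lim}).

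Sections \ref{S2} and \ref{S3} collect preliminaries. The Liouville theorem is proved in Section \ref{S4}, and only there is (\ref{chi}) needed. It uses a Bochner-type integral inequality in the tradition of \cite{GS1} and \cite{BV}. Section \ref{S5} shows that the rescaled density does not disappear in the limit, and Section \ref{S6} carries out the limit process. The theorems are derived in Sections \ref{S7} and \ref{S8}.

\section{Local solvability and elementary bounds}\label{S2}

The following is a standard consequence of the theory of triangular parabolic systems (\cite{Amann}; see \cite{Freitag} for (\ref{0}), the value of $D$ being irrelevant here).

\begin{lem}\label{lem_loc}
Let $\chi>0$ and $D>0$, and assume (\ref{B}) and (\ref{init}). Then there exist $\tm\in(0,\infty]$ and a unique classical solution of (\ref{0}) which on $[0,\tm)$ has the regularity and positivity properties listed in Theorem \ref{T1}. If $\tm<\infty$, then
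\[
\limsup_{t\nearrow\tm}\Big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\Big\|\frac1{v(\cdot,t)}\Big\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,r}(\Omega)}\Big\}=\infty\qquad\mbox{for all } r>3.
\]
\end{lem}

As in \cite{RW}, we have a lower bound for $v$ and control of its mass.

\begin{lem}\label{lem_basic}
For all $t\in(0,\tm)$,
\begin{equation}\label{basic}
v(\cdot,t)\ge e^{-t}\min_{\bom}v_0\qquad\mbox{and}\qquad \io v(\cdot,t)\le\io(u_0+v_0)+\int_0^t\!\!\io(B_1+B_2).
\end{equation}
If (\ref{H}) holds and $\tm=\infty$, then with some $C>0$ independent of $(u_0,v_0)$ we have $v\ge\frac1C$ in $\Omega\times[2,\infty)$ and $\limsup_{t\to\infty}\io v(\cdot,t)\le C$.
\end{lem}
\proof
The inequalities (\ref{basic}) follow from the comparison principle and by adding the integrated equations. Under (\ref{H}), positivity of the Neumann heat kernel yields $c_1>0$ such that
\[
v(\cdot,t)\ge\int_{t-2}^{t-1}e^{-(t-s)}e^{D(t-s)\Delta}B_2(\cdot,s)\,ds\ge c_1\qquad\mbox{for all } t\ge2.
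\]
Hence $\frac{d}{dt}\io(2u+v)\le-c_1\io u-\io v+\io(2B_1+B_2)$ for $t\ge2$, and an ODE comparison completes the proof.
\qed

\section{Pointwise estimates for positive solutions of $z_t=\Delta z+hz$}\label{S3}

In this section we consider the magnified domains
\begin{equation}\label{O}
\cO=\ell^{-1}(\Omega-x_0),\qquad x_0\in\bom,\quad \ell\in(0,1].
\end{equation}
We denote by $(P_s)_{s\ge0}$ the Neumann heat semigroup in $\cO$ and by $G$ its kernel, and we write
\[
Q_r(x,t):=\{y\in\overline{\cO}:\ |y-x|<r\}\times(t-r^2,t].
\]
All estimates below are invariant under parabolic scaling, so their constants depend on $\Omega$ only.

We use two known facts. The first is the two-sided Gaussian bound (\cite{GSC}): there is $K\ge1$ such that
\begin{equation}\label{gauss}
K^{-1}s^{-\frac32}e^{-\frac{K|x-y|^2}{s}}\le G(x,y,s)\le Ks^{-\frac32}e^{-\frac{|x-y|^2}{Ks}}
\qquad\mbox{for } x,y\in\overline{\cO},\ 0<s\le\ell^{-2}.
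\end{equation}
The second is Moser's mean value inequality (\cite{Moser}, \cite{GSC}): if $r\le\ell^{-1}$, and $z\ge0$ satisfies $z_t\le\Delta z+r^{-2}z$ in $Q_r(x,t)$ with $\partial_\nu z=0$ on $\partial\cO$, then
\begin{equation}\label{mv}
z(x,t)\le Kr^{-5}\iint_{Q_r(x,t)}z.
\end{equation}
We apply these to positive classical solutions of
\begin{equation}\label{z}
z_t=\Delta z+hz\quad\mbox{in }\cO,\qquad \partial_\nu z=0\quad\mbox{on }\partial\cO,
\end{equation}
where $h\ge0$ is continuous. A first consequence is a Harnack inequality in which $h$ need be bounded only near the earlier point.

\begin{lem}\label{lem_har}
There exists $C>0$ such that if $r^2\le t-s\le\frac12\ell^{-2}$, if $z>0$ solves (\ref{z}) on the time interval $[s-r^2,t]$, and if $h\le r^{-2}$ in $Q_r(y,s)$, then
\[
z(y,s)\le C\Big(\frac{t-s}{r^2}\Big)^{\frac32}e^{\frac{C|x-y|^2}{t-s}}z(x,t)\qquad\mbox{for all } x\in\overline{\cO}.
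\]
The same holds, with no upper bound on $t-s$, for nonnegative strong solutions in $\R^3$ with bounded measurable $h\ge0$.
\end{lem}
\proof
For $\sigma\in(s-r^2,s)$ we have $z(\cdot,t)\ge P_{t-\sigma}z(\cdot,\sigma)$ and $t-s\le t-\sigma\le2(t-s)$. By (\ref{gauss}),
\[
\int_{\cO\cap\{|\cdot-y|<r\}}z(\cdot,\sigma)\le c_1(t-s)^{\frac32}e^{\frac{2K|x-y|^2}{t-s}}z(x,t).
\]
We integrate over $\sigma$ and use (\ref{mv}). The argument carries over to $\R^3$, because a nonnegative supercaloric function dominates the Gauss--Weierstrass integral of its earlier values.
\qed

Next we extend the gradient estimate of Souplet and Zhang \cite{SZ} to potentials which are merely bounded. It will be essential that the logarithm enters only linearly.

\begin{lem}\label{lem_grad}
There exists $C>0$ such that if $r\le\ell^{-1}$, if $z>0$ solves (\ref{z}) on $[t-r^2,t]$, and if $h\le r^{-2}$ and $z\le M$ in $Q_r(x,t)$, then
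\[
|\nabla z(x,t)|\le\frac Cr\,z(x,t)\ln\frac{eM}{z(x,t)}.
\]
\end{lem}
\proof
For $t-r^2<\sigma<s\le t$ let
\[
z_\sigma(\cdot,s):=P_{s-\sigma}\big[{\bf 1}_{\{|\cdot-x|<r\}}\,r^2(hz)(\cdot,\sigma)\big],\qquad
\widehat z(\cdot,s):=z(\cdot,s)-r^{-2}\int_{t-r^2}^sz_\sigma(\cdot,s)\,d\sigma.
\]
Then $0\le z_\sigma\le\min\{M,z\}$. By Duhamel's formula, $0<\widehat z\le z$, and $\widehat z$ solves the heat equation in $Q_r(x,t)$. We apply Lemma \ref{lem_A2} to $\widehat z$ with radius $r$, and to each nontrivial $z_\sigma$ with radius $\sqrt{t-\sigma}$. Since $\xi\mapsto\xi\ln\frac{eM}\xi$ increases on $(0,M]$, this gives
\[
|\nabla z(x,t)|\le c_1\Big\{\frac1r+\frac1{r^2}\int_{t-r^2}^t\frac{d\sigma}{\sqrt{t-\sigma}}\Big\}\,z(x,t)\ln\frac{eM}{z(x,t)},
\]
and the expression in braces equals $\frac3r$.
\qed

If the potential does not depend on time, ancient solutions cannot decrease. The idea of comparing a solution with its time translates through the Harnack inequality goes back to Kor\'anyi and Taylor \cite{KT}.

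\begin{lem}\label{lem_mono}
Let $0\le h\in L^\infty(\R^3)$, and let $z\ge0$ be a strong solution of $z_t=\Delta z+h(x)z$ in $\R^3\times(-\infty,T)$. Then $z$ is nondecreasing in $t$.
\end{lem}
\proof
Fix $\sigma>0$. By Lemma \ref{lem_har} there is $c_1>0$ such that every nonnegative solution $\widetilde z$ satisfies
\begin{equation}\label{m1}
\widetilde z(x,t-j\sigma)\le c_1j^{\frac32}\,\widetilde z(x,t)\qquad\mbox{for all $x\in\R^3$, $t<T$ and $j\in\N$.}
\end{equation}
Let $\lambda\ge0$ be the least number for which $\widetilde z:=\lambda z-z(\cdot,\cdot-\sigma)$ is nonnegative, and suppose that $\lambda>1$. By minimality there are points $(x_k,t_k)$ at which $z>0$ and along which $\widetilde z/z\to0$. By (\ref{m1}), also $\widetilde z(x_k,t_k-j\sigma)/z(x_k,t_k)\to0$ for each $j$. Induction on $j$ then gives $z(x_k,t_k-j\sigma)/z(x_k,t_k)\to\lambda^j$. Applying (\ref{m1}) to $z$, we obtain $\lambda^j\le c_1j^{3/2}$ for all $j$, which is impossible.
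\qed

\section{A Liouville theorem resulting from an analysis of $\int U^p$}\label{S4}

From now on we assume (\ref{chi}). When $p=\frac32$, the inequality
\begin{equation}\label{alpha}
\frac{(1+\alpha)^2}{\alpha}<\frac{(2p+1)(2p-\frac12)}{p^2}
\end{equation}
reads $9\alpha^2-22\alpha+9<0$, and hence holds for $1<\alpha<\frac{11+2\sqrt{10}}9$. By (\ref{chi}) and continuity we can therefore fix $p$, $\alpha>1$ and $\mu$ such that (\ref{alpha}) is valid and
\begin{equation}\label{pmu}
p>\frac32,\qquad \max\{1,p\chi\}<\mu<\alpha^2.
\end{equation}

\subsection{A weighted bound for $\nabla\ln z$ when $\Delta z+Uz=0$}

If $\Delta z+Uz=0$, then $-\Delta\ln z=|\nabla\ln z|^2+U$. We show that after integration against $U^p$, the coefficient of $|\nabla\ln z|^2$ can be raised from $1$ to $\mu$.

\begin{lem}\label{lem_ell}
There exist $\eta>0$ and $C_\star>0$ with the following property. Let $0\le U\in L^\infty(\R^3)$, and let $z\in\bigcap_{q<\infty}W^{2,q}_{loc}(\R^3)$ be a positive solution of $\Delta z+Uz=0$. Then for all nonnegative $\zeta\in C_0^\infty(\R^3)$,
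\[
\int U^p\big(\mu|\nabla\ln z|^2+\eta U\big)\zeta^{2p+2}\le-\int U^p\zeta^{2p+2}\Delta\ln z+C_\star\int|\nabla\zeta|^{2p+2}.
\]
\end{lem}
\proof
First let $w$ be any smooth function. Put $g:=|\nabla w|^2$ and $\delta:=-\Delta w$, and consider the $C^1$ vector fields
\[
X:=g^{p-1}(\nabla^2w+\delta I)\nabla w,\qquad Y:=g^p\nabla w.
\]
Both divergences vanish where $\nabla w=0$. Elsewhere we set $e:=\nabla w/|\nabla w|$ and decompose
\[
S:=(\nabla^2w+\delta I)e=se+S'\qquad\mbox{with } S'\perp e.
\]
Then $e\cdot\nabla^2w\,e=s-\delta$, and the restriction of the form $\nabla^2w$ to the plane $e^\perp$ has trace $-s$. Therefore $|\nabla^2w|^2\ge(s-\delta)^2+2|S'|^2+\frac12s^2$, so that
\begin{align*}
\nabla\cdot X&=g^{p-1}\Big\{|\nabla^2w|^2-\delta^2+2(p-1)\big(s(s-\delta)+|S'|^2\big)\Big\}
\ge g^{p-1}\Big\{\big(2p-\tfrac12\big)|S|^2-2p\delta s\Big\},\\
\nabla\cdot Y&=g^p\big\{2ps-(2p+1)\delta\big\}.
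\end{align*}
By (\ref{alpha}) we can pick $\kappa\in(0,1)$ such that $\beta:=2p-\frac12-\kappa$ satisfies
\begin{equation}\label{e1}
(2p+1)\alpha-\kappa\ge\frac{p^2}\beta(1+\alpha)^2.
\end{equation}
Let $\phi:=\zeta^{2p+2}$. As $|X|=g^{p-\frac12}|S|$ and $|Y|=g^{p+\frac12}$, Young's inequality gives
\[
\int\phi\,\nabla\cdot(X-\alpha Y)=-\int\nabla\phi\cdot(X-\alpha Y)\le\kappa\int\phi\, g^{p-1}(|S|^2+g^2)+c_1\int|\nabla\zeta|^{2p+2}.
\]
Since $\beta|S|^2-2ps(\delta+\alpha g)\ge-\frac{p^2}\beta(\delta+\alpha g)^2$, it follows that
\begin{equation}\label{e2}
\int\phi\, g^{p-1}\Big\{(2p+1)\alpha g\delta-\kappa g^2-\frac{p^2}\beta(\delta+\alpha g)^2\Big\}\le c_1\int|\nabla\zeta|^{2p+2}.
\end{equation}

By approximation, (\ref{e2}) remains true for $w=\ln z$. Then $\delta=g+U\ge g$, and by (\ref{e1}) the expression in braces is at least
\[
\frac{p^2}\beta\big\{(1+\alpha)^2g\delta-(\delta+\alpha g)^2\big\}=\frac{p^2}\beta\,U(ag-U),\qquad a:=\alpha^2-1.
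\]
Because $U^{p-1}(ag-U)\le(ag)^{p-1}(ag-U)$, we conclude that
\[
\int\phi\, U^p(ag-U)\le c_2\int|\nabla\zeta|^{2p+2}.
\]
We multiply this by $\frac{\mu-1}a\in(0,1)$ and add $\int\phi\, U^p(g+U)=-\int\phi\, U^p\Delta\ln z$. The claim follows with $\eta:=1-\frac{\mu-1}a$.
\qed

\subsection{Triviality of bounded ancient solutions}

Our limit process will not produce a single function $V$ as in (\ref{lim}), but only a weak limit $b$ of logarithmic gradients. The inequality just obtained is convex in $\nabla\ln z$ and therefore survives such limits. It is all we need to know about $b$.

\begin{lem}\label{lem_liou}
Let $Q:=\R^3\times(-\infty,0)$ and $y_0\in\R^3$. Suppose that $0\le U\in L^\infty(Q)$ with $\nabla U\in L^2_{loc}(Q)$, that $b\in L^\infty_{loc}(Q;\R^3)$, and that
\begin{equation}\label{l1}
U_t\le\Delta U-\chi\nabla\cdot(Ub)\qquad\mbox{in }\mathcal D'(Q).
\end{equation}
Assume also that
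\begin{equation}\label{l2}
\iint U^p(\mu|b|^2+\eta U)\zeta^{2p+2}\le\iint b\cdot\nabla(U^p\zeta^{2p+2})+C_\star\iint|\nabla\zeta|^{2p+2}
\end{equation}
for all nonnegative $\zeta\in C_0^\infty(Q)$ which are radially symmetric about $y_0$. Then $U\equiv0$.
\end{lem}
\proof
Fix a smooth $\zeta_0:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\rho>2$ let
\[
\zeta(y,t):=\zeta_0\Big(\frac{|y-y_0|}\rho\Big)\,\zeta_0\Big(\frac{-t}{\rho^2}\Big)\,\zeta_1(t),\qquad \phi:=\zeta^{2p+2},
\]
where $\zeta_1$ is smooth and nonincreasing, equals $1$ for $t\le-\frac2\rho$ and vanishes for $t\ge-\frac1\rho$. With constants independent of $\rho$ we then have $|\nabla\zeta|\le c_1\rho^{-1}$ and $\phi_t+\Delta\phi\le c_1\rho^{-2}\zeta^{2p}$. We abbreviate
\begin{gather*}
A:=\iint\phi\,b\cdot\nabla U^p,\qquad E:=\iint\phi\,U^p|b|^2,\qquad F:=\iint\phi\,U^{p+1},\\
I:=\frac{p^2}4\iint_{\{U>0\}}\phi\,U^{p-2}|\nabla U|^2,\qquad
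R:=\rho^{3-2p}+\iint U^p\big(\rho^{-2}\zeta^{2p}+\rho^{-1}|b|\zeta^{2p+1}\big).
\end{gather*}
After mollification we may test (\ref{l1}) by $p(U+\sigma)^{p-1}\phi$ with $\sigma>0$. Letting $\sigma\searrow0$ yields
\[
\frac{4(p-1)}pI\le\chi(p-1)A+\iint U^p(\phi_t+\Delta\phi)+\chi p\iint U^p\,b\cdot\nabla\phi.
\]
Together with (\ref{l2}) this shows that
\[
I\le\frac{p\chi}4A+c_2R\qquad\mbox{and}\qquad \mu E+\eta F\le A+c_2R.
\]
Consequently,
\[
A\le2\sqrt{IE}\le\frac2\mu I+\frac\mu2E\le\frac12\Big(\frac{p\chi}\mu+1\Big)A+c_3R.
\]
As $p\chi<\mu$, we obtain $A\le c_4R$ and hence $E+F\le c_5R$. By Young's inequality, $c_5R\le\frac12(E+F)+c_6\rho^{3-2p}$. Thus $F\le2c_6\rho^{3-2p}$, and since $p>\frac32$ the claim follows on letting $\rho\to\infty$.
\qed

\section{Estimates for rescaled solutions near a maximum of $uv^{-\theta}$}\label{S5}

The following notion describes what is seen after rescaling, with $\eps$ in the role of $\frac1D$. Let $\eps\in(0,\frac1{81}]$ and
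\[
\theta:=\eps^{\frac14}\le\tfrac13.
\]
We call $(U,V)$ an {\em $\eps$-normalized pair} if, for some domain $\cO$ as in (\ref{O}) with $\ell\le\frac\eps2$, the functions $U,V\in C^{2,1}(\overline{\cO}\times[-\frac1\eps,0])$ are positive, satisfy $\partial_\nu U=\partial_\nu V=0$ on $\partial\cO$, and fulfill
\begin{align}
&U_t\le\Delta U-\chi\nabla\cdot J+\eps,\qquad\mbox{where } J:=U\nabla\ln V,\label{N1}\\
&\eps V_t=\Delta V+hV\qquad\mbox{with some $h$ such that } U\le h\le U+\eps,\label{N2}\\
&U\le(2V)^\theta\qquad\mbox{and}\qquad U(0,0)=V(0,0)=1.\label{N3}
\end{align}
Our goal is to show that no such pair exists when $\eps$ is small.

Throughout this section $(U,V)$ is an $\eps$-normalized pair and $\eps$ is sufficiently small. All constants, as well as the required smallness of $\eps$, depend on $\chi$ and $\Omega$ only. We write
\[
Z(y,\tau):=V(y,\eps\tau),\qquad \tau\in[-\eps^{-2},0].
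\]
Then $Z$ solves (\ref{z}) with a potential between $0$ and $1+(2Z)^\theta$, and $Z(0,0)=1$.

\subsection{Upper bounds for $V$ and for the flux $J$}

A doubling argument as in \cite{PQS} lets us use Lemma \ref{lem_har} although the potential is not yet known to be bounded.

\begin{lem}\label{lem_up}
There exists $C>0$ such that
\begin{equation}\label{up1}
Z(y,-\sigma)\le C(1+\sigma)^3e^{C|y|^2/\sigma}\qquad\mbox{for all $y\in\overline{\cO}$ and } 0<\sigma\le\eps^{-2}-1,
\end{equation}
and
\begin{equation}\label{up2}
U(y,t)\le(2V(y,t))^\theta\le2e^{C\theta|y|^2}\le2e^{|y|^2}\qquad\mbox{for all $y\in\overline{\cO}$ and } t\in[\eps-\tfrac1\eps,-\eps].
\end{equation}
\end{lem}
\proof
We may assume that $Z\ge1$ at $X_0:=(y,-\sigma)$. Let $\rho:=\min\{1,\sqrt\sigma\}$ and $r(X):=\frac\rho{20}Z(X)^{-1/6}$. As long as it is possible, choose $X_{j+1}\in Q_{r(X_j)}(X_j)$ with $Z(X_{j+1})>2Z(X_j)$. Since $\sum_jr(X_j)<\frac\rho2$, all these cylinders lie in $Q_\rho(X_0)$, where $Z$ is bounded. The process therefore stops at a point $X$ such that $Z(X)\ge Z(X_0)$ and $Z\le2Z(X)$ in $Q_{r(X)}(X)$.

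In that cylinder the potential is at most $1+(4Z(X))^{1/3}\le r(X)^{-2}$. Comparing $X$ with $(0,0)$ by Lemma \ref{lem_har}, we get
\[
Z(X)\le c_1(1+\sigma)^{\frac32}Z(X)^{\frac12}e^{c_1|y|^2/\sigma},
\]
which implies (\ref{up1}). Then (\ref{up2}) follows because $\theta\to0$ and $\theta\ln\frac1\eps\to0$ as $\eps\to0$.
\qed

The growth of $V$ on the fast time scale will be measured by
\[
L(t):=\ln\frac{V(0,t+2\eps)}{V(0,t-2\eps)}\qquad\mbox{and}\qquad
\Lambda(t):=\frac{m(t+2\eps)-m(t-2\eps)}\theta,\qquad\mbox{where } m(t):=V^\theta(0,t).
\]
The next lemma says that $\Lambda$ is small on average and controls the flux.

\begin{lem}\label{lem_flux}
There exists $C>0$ such that for all $y\in\overline{\cO}$ and $t,t_1,t_2\in[-\frac1{2\eps},-4\eps]$,
\begin{gather}
L(t)\ge-C,\qquad \Lambda(t)\ge m(t-2\eps)L(t),\qquad \Big|\int_{t_1}^{t_2}\Lambda\Big|\le\frac{8\eps}\theta,\label{f1}\\
|\nabla\ln V(y,t)|\le Ce^{C|y|^2}\big(C+L(t)\big),\label{f2}\\
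|J(y,t)|\le Ce^{C|y|^2}\big(C+\Lambda(t)\big).\label{f3}
\end{gather}
\end{lem}
\proof
The second inequality in (\ref{f1}) amounts to $e^{\theta L}-1\ge\theta L$. The third holds because the integral telescopes and $0\le m\le2$ by (\ref{up2}).

Let $\tau:=t/\eps$ and $r=r(y):=\frac15e^{-|y|^2}$. By (\ref{up2}), at times in $[\tau-5,\tau+2]$ and within unit distance of $y$, the potential of $Z$ is at most $3e^{2+2|y|^2}\le r^{-2}$. Lemma \ref{lem_har} thus shows that
\begin{equation}\label{f4}
Z(y,\sigma)\le c_1e^{c_1(|x|^2+|y|^2)}Z(x,\sigma')\qquad\mbox{if } x,y\in\overline{\cO},\quad \tau-4\le\sigma\le\sigma'-1\le\tau+1.
\end{equation}
This gives the lower bound for $L$. With a suitable $A:=c_2e^{c_2|y|^2}\ge1$, it also gives
\[
Z\le M:=AZ(0,\tau+2)\quad\mbox{in } Q_r(y,\tau),\qquad\mbox{and}\qquad Z(y,\tau)\ge A^{-1}Z(0,\tau-2).
\]
By Lemma \ref{lem_grad},
\[
|\nabla\ln V(y,t)|\le\frac{c_3}r\ln\frac{eM}{Z(y,\tau)}\le\frac{c_3}r\big(1+2\ln A+L(t)\big),
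\]
which yields (\ref{f2}). Moreover, at $(y,\tau)$ we have
\[
Z^\theta\ln\frac{eM}Z\le\frac{(eM)^\theta-Z^\theta}\theta\le\frac{(eA)^\theta m(t+2\eps)-A^{-\theta}m(t-2\eps)}\theta\le\Lambda(t)+2eA+2\ln A.
\]
Since $U\le2V^\theta$ and $\Lambda$ is bounded from below, (\ref{f3}) follows.
\qed

\subsection{A lower bound for averages of $U$}

The condition $U(0,0)=1$ concerns a single point, near which (\ref{up1}) degenerates. To turn it into information that survives the limit, we first estimate $\nabla V$ in the final time layer of length $4\eps$. We do so by separating the smoothed earlier signal from the recently produced one. A splitting of this kind is also used in \cite{AH}.

\begin{lem}\label{lem_layer}
There exists $C>0$ such that
\[
P_s[V^6(\cdot,-s)](0)\le C\quad\mbox{for all } s\in(0,4\eps],\qquad\mbox{and}\qquad
\int_0^{4\eps}P_s\big[|\nabla V(\cdot,-s)|^2\big](0)\,ds\le C\eps.
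\]
\end{lem}
\proof
By (\ref{up1}) and (\ref{gauss}) we can fix $\delta\in(0,1)$ such that
\begin{equation}\label{y1}
\big(1+Z^6(y,-\sigma)\big)G(0,y,s)\le c_1s^{-\frac32}\exp\Big(-\frac{|y|^2}{2Ks}-\frac{K|y|^2}\sigma\Big)
\quad\mbox{for } 0<\sigma\le8,\ 0<s\le2\delta\sigma.
\end{equation}
We assume $\eps\le\delta$. The choice $s=\eps\sigma$ then proves the first claim.

Now let $\sigma\in(0,4]$ and $\sigma':=(1+\delta)\sigma$. The source term in the equation for $Z$ is at most $c_2(1+Z^3)$. Duhamel's formula on $(-\sigma',-\sigma)$, Lemma \ref{lem_A1} and the Cauchy--Schwarz inequality therefore give
\[
|\nabla Z(\cdot,-\sigma)|^2\le c_3P_{\delta\sigma}\big[|\nabla Z(\cdot,-\sigma')|^2\big]+c_3\int_0^{\delta\sigma}s^{-\frac12}P_s\big[1+Z^6(\cdot,-\sigma-s)\big]\,ds.
\]
We apply $P_{\eps\sigma}$ and evaluate at the origin. The last term is then bounded by (\ref{y1}). For the first term, (\ref{y1}) and the lower bound in (\ref{gauss}) show that
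\[
Z^{\frac32}(y,-\sigma')\,G(0,y,(\delta+\eps)\sigma)\le c_4G(0,y,\sigma').
\]
Hence
\begin{equation}\label{y2}
P_{\eps\sigma}\big[|\nabla Z(\cdot,-\sigma)|^2\big](0)\le c_5+c_5P_{\sigma'}\big[(Z^{-\frac32}|\nabla Z|^2)(\cdot,-\sigma')\big](0).
\end{equation}
On the other hand, $(\partial_\tau-\Delta)\sqrt Z\ge\frac14Z^{-3/2}|\nabla Z|^2$ and $Z(0,0)=1$, so that
\[
\int_0^8P_{\sigma'}\big[(Z^{-\frac32}|\nabla Z|^2)(\cdot,-\sigma')\big](0)\,d\sigma'\le4.
\]
It remains to integrate (\ref{y2}) over $\sigma\in(0,4)$ and to substitute $s=\eps\sigma$.
\qed

As the two diffusivities differ, the term $\Delta\ln V$ in (\ref{N1}) can be removed by multiplying $U$ by a small power of $V$. This takes us across the final layer.

\begin{lem}\label{lem_low1}
There exists $C>0$ such that $P_{4\eps}[U(\cdot,-4\eps)](0)\ge C$.
\end{lem}
\proof
Let $w:=\ln V$, $\gamma:=\frac{\chi\eps}{1-\eps}$ and $f:=\ln U+\gamma w$. From (\ref{N1}) and (\ref{N2}),
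\begin{align*}
(\partial_t-\Delta)\ln U&\le|\nabla\ln U|^2-\chi\nabla\ln U\cdot\nabla w-\chi\Delta w+\frac\eps U,\\
(\partial_t-\Delta)(\gamma w)&=\chi\Delta w+\frac\chi{1-\eps}\big(|\nabla w|^2+h\big).
\end{align*}
Adding these, we find that $f_t-\Delta f\le2|\nabla f|^2+c_1(|\nabla w|^2+h)+\frac\eps U$.

Let $N:=\frac2{\theta+\gamma}\in[2,\frac2\theta]$ and $W:=e^{Nf}=(UV^\gamma)^N$. By (\ref{N3}),
\[
W\le4V^2,\qquad W\le4UV^{2-\theta},\qquad W^2\le16UV^{4-\theta}.
\]
Therefore
\[
W_t-\Delta W\le NW\Big\{c_1(|\nabla w|^2+h)+\frac\eps U\Big\}\le\frac{c_2}\theta\big(|\nabla V|^2+1+V^6\big).
\]
Since $\partial_\nu W=0$, Duhamel's formula and Lemma \ref{lem_layer} yield
\[
1=W(0,0)\le P_{4\eps}[W(\cdot,-4\eps)](0)+\frac{c_3\eps}\theta.
\]
For small $\eps$ the last summand is at most $\frac12$. The Cauchy--Schwarz inequality then gives
\[
\frac14\le16\,P_{4\eps}[U(\cdot,-4\eps)](0)\cdot P_{4\eps}[V^{4-\theta}(\cdot,-4\eps)](0),
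\]
and the last factor is bounded by Lemma \ref{lem_layer}.
\qed

The flux estimate now extends this bound to a time interval whose length is independent of $\eps$.

\begin{lem}\label{lem_low2}
There exist $s_0>0$ and $C>0$ such that $P_s[U(\cdot,-s)](0)\ge C$ for all $s\in[4\eps,s_0]$.
\end{lem}
\proof
Lemma \ref{lem_A2} with $r=\frac12\sqrt s$ and (\ref{gauss}) show that $|\nabla_yG(0,y,s)|\le c_1s^{-2}e^{-|y|^2/(c_1s)}$ for $s\le1$. Let $\varphi(s):=P_s[U(\cdot,-s)](0)$. If $s_0\in(0,1)$ is small enough, then (\ref{N1}) and (\ref{f3}) imply that
\[
\varphi'(s)\ge-\chi\int_{\cO}|\nabla_yG(0,y,s)|\,|J(y,-s)|\,dy-\eps\ge-c_2s^{-\frac12}\big(c_3+\Lambda(-s)\big)\qquad\mbox{for } s\in[4\eps,s_0].
\]
By (\ref{f1}) and the second mean value theorem,
\[
\Big|\int_{4\eps}^s\sigma^{-\frac12}\Lambda(-\sigma)\,d\sigma\Big|\le(4\eps)^{-\frac12}\cdot\frac{8\eps}\theta=4\eps^{\frac14}.
\]
Thus $\varphi(s)\ge\varphi(4\eps)-2c_2c_3\sqrt{s_0}-4c_2\eps^{1/4}$. The claim follows from Lemma \ref{lem_low1} upon diminishing $s_0$ and $\eps$.
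\qed

\section{The limit $\eps\to0$. Nonexistence of normalized pairs}\label{S6}

Suppose that $(U_k,V_k)$ are $\eps_k$-normalized pairs with $\eps_k\to0$. We attach the index $k$ to all associated quantities and pass to subsequences without relabeling.

As $\ell_k\to0$, we may assume that $\cO_k$ converges locally smoothly to a set $\cH$ which is either $\R^3$ or a half-space, with $0\in\overline{\cH}$. Functions on $\cO_k$ and their gradients are extended by zero. The subscript $loc$ refers to compact subsets of $Q=\R^3\times(-\infty,0)$.

\begin{lem}\label{lem_comp}
Along a subsequence, $U_k\to U$ in $L^1_{loc}$ and $\nabla U_k\rightharpoonup\nabla U$ in $L^2_{loc}$, where $U$ is a function on $\cH\times(-\infty,0)$ with $0\le U\le2$ and $U\not\equiv0$. Moreover, $(\sqrt{U_k}\,\nabla\ln V_k)_{k\in\N}$ is bounded in $L^2_{loc}$.
\end{lem}
\proof
By (\ref{up2}), $U_k$ and $V_k^{\theta_k}$ are locally bounded, uniformly in $k$. Omitting the index for a moment, we see from (\ref{N2}) that
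\[
\eps(V^\theta)_t\ge\Delta V^\theta+\theta(1-\theta)V^\theta|\nabla\ln V|^2.
\]
For nonnegative $\phi\in C_0^\infty(Q)$ this implies
\[
(1-\theta)\iint V^\theta|\nabla\ln V|^2\phi^2\le\frac\eps\theta\iint V^\theta|(\phi^2)_t|+2\iint V^\theta|\nabla\ln V|\,\phi|\nabla\phi|.
\]
Hence $\sqrt{U_k}\,\nabla\ln V_k$ and $J_k$ are bounded in $L^2_{loc}$. Testing (\ref{N1}) by $U_k\phi^2$ bounds $\nabla U_k$ in $L^2_{loc}$. Testing by $\phi$ bounds the nonnegative difference of the two sides of (\ref{N1}) in $L^1_{loc}$.

For balls $\mathcal B\Subset\cH$ and intervals $I\Subset(-\infty,0)$, the derivatives $\partial_tU_k$ are thus bounded in $L^1(I;(W_0^{2,2}(\mathcal B))^*)$. The Aubin--Lions lemma (\cite[Corollary 4]{Simon}) and (\ref{up2}) now yield the asserted convergence and the bound $U\le2$.

If $U$ vanished identically, then (\ref{gauss}), (\ref{up2}) and dominated convergence would give $\int_{s_0/2}^{s_0}P_s[U_k(\cdot,-s)](0)\,ds\to0$. This contradicts Lemma \ref{lem_low2}.
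\qed

If $\cH$ is a half-space, equations in $\R^3$ are henceforth understood after reflection across $\partial\cH$. We let
\[
\cT:=\{t<0:\ U(\cdot,t)\not\equiv0\}.
\]
At almost all of these times, $V_k$ is asymptotically stationary on the fast scale.

\begin{lem}\label{lem_stat}
Along a subsequence, the following holds for a.e.~$t\in\cT$. We have $L_k(t)\to0$, and each subsequence has a further subsequence along which
\[
\nabla\ln V_k(\cdot,t)\to\nabla\ln z\qquad\mbox{pointwise in }\cH.
\]
Here $z\in\bigcap_{q<\infty}W^{2,q}_{loc}(\R^3)$ is some positive solution of $\Delta z+U(\cdot,t)z=0$, which is even with respect to $\partial\cH$ if $\cH\ne\R^3$.
\end{lem}
\proof
{\it Step 1: limits on the fast scale.} Lemma \ref{lem_comp} and the continuity of translations in $L^1$ show that for all $R>1$,
\[
\int_{-R}^{-1/R}\int_{-R}^R\int_{\{|y|<R\}}|U_k(y,t+\eps_k\tau)-U(y,t)|\,dy\,d\tau\,dt\to0.
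\]
Along a diagonal subsequence we therefore have, for a.e.~$t<0$,
\begin{equation}\label{s1}
U_k(y,t+\eps_k\tau)\to U(y,t)\qquad\mbox{locally in $L^1$ with respect to } (y,\tau)\in\R^3\times\R.
\end{equation}
The same then holds for $h_k$. Fix such a $t$ and let
\[
z_k(y,\tau):=\frac{V_k(y,t+\eps_k\tau)}{V_k(0,t+2\eps_k)}.
\]
These functions solve (\ref{z}) with locally uniformly bounded potentials, and $z_k(0,2)=1$. By Lemma \ref{lem_har} they are locally uniformly bounded in $\{\tau<2\}$. By parabolic $L^q$ estimates (\cite{LSU}), $z_k$ and $\nabla z_k$ are locally uniformly H\"older continuous there, up to the boundary.

Each subsequence hence has a further subsequence which converges locally uniformly, together with the gradients, to a nonnegative strong solution $z$ of
\[
z_\tau=\Delta z+U(\cdot,t)z\qquad\mbox{in }\R^3\times(-\infty,2).
\]
By Lemma \ref{lem_mono}, $z$ is nondecreasing in $\tau$. We claim that
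\begin{equation}\label{s2}
z(0,\tau)\le1\qquad\mbox{for all }\tau<2.
\end{equation}
Indeed, let $0<a<z(0,\tau)$. There is $\delta>0$ such that $z(y,\tau')>a$ for $|y|\le\delta$ and all $\tau'\in[\tau,2)$. For each such $\tau'$ and large $k$,
\[
1\ge P_{2-\tau'}[z_k(\cdot,\tau')](0)\ge a\Big(1-\int_{\{|y|>\delta\}}G_k(0,y,2-\tau')\,dy\Big).
\]
By (\ref{gauss}) the integral tends to zero as $\tau'\nearrow2$, uniformly in $k$. Thus $a\le1$, which proves (\ref{s2}).

{\it Step 2: absence of growth.} Since $z_k(0,-2)=e^{-L_k(t)}$, (\ref{s2}) shows that $\liminf_kL_k(t)\ge0$ for a.e.~$t<0$. By (\ref{f1}) and $m_k\le2$, the negative parts of $\Lambda_k$ are uniformly bounded and tend to zero a.e. The integrals of $\Lambda_k$ over compact intervals tend to zero as well. Hence $\Lambda_k\to0$ in $L^1_{loc}((-\infty,0))$, and we may assume that $\Lambda_k\to0$ a.e.

Let $t\in\cT$ be such that (\ref{s1}) holds and $\Lambda_k(t)\to0$. By (\ref{N3}) and (\ref{f4}),
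\[
U_k(y,t+\eps_k\tau)\le c_1e^{c_1|y|^2}m_k(t-2\eps_k)\qquad\mbox{for }\tau\in[-4,-3].
\]
In view of (\ref{s1}) this forces $\liminf_km_k(t-2\eps_k)>0$. The second inequality in (\ref{f1}) then gives $\limsup_kL_k(t)\le0$, so that $L_k(t)\to0$.

{\it Step 3: stationarity.} For such $t$, every limit $z$ from Step 1 satisfies $z(0,-2)=1$. By monotonicity and (\ref{s2}), $z(0,\tau)=1$ for all $\tau\in[-2,2)$. For $\sigma\in(0,1)$, the nonnegative solution $z-z(\cdot,\cdot-\sigma)$ therefore vanishes at $(0,1)$, and by Lemma \ref{lem_har} it vanishes for all $\tau<1$. Thus $z$ is independent of $\tau<1$, and it is positive by the same lemma. Evaluating at $\tau=0$ completes the proof.
\qed

We can now bring in the Liouville theorem.

\begin{lem}\label{lem_main}
There exists $\eps_0=\eps_0(\chi,\Omega)\in(0,\frac1{81}]$ such that for $\eps\le\eps_0$ there is no $\eps$-normalized pair.
\end{lem}
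\proof
Otherwise there is a sequence as above. Let
\[
\cT_k:=\big\{t\in\cT\cap[-\tfrac1{2\eps_k},-4\eps_k]:\ L_k(t)\le1\big\},\qquad b_k:={\bf 1}_{\cT_k}(t)\,\nabla\ln V_k.
\]
By (\ref{f2}) we may assume that $b_k\to b$ weakly-$*$ in $L^\infty_{loc}$. Lemma \ref{lem_stat} shows that ${\bf 1}_{\cT_k}\to{\bf 1}_{\cT}$ a.e., whence $(1-{\bf 1}_{\cT_k})U_k\to0$ in $L^1_{loc}$. By Lemma \ref{lem_comp}, therefore,
\[
J_k-U_kb_k=(1-{\bf 1}_{\cT_k})\sqrt{U_k}\cdot\sqrt{U_k}\,\nabla\ln V_k\to0\qquad\mbox{in } L^1_{loc},
\]
and so $J_k\rightharpoonup Ub$. Passing to the limit in (\ref{N1}), we obtain
\[
\int_{-\infty}^0\int_{\cH}\big\{-U\phi_t+(\nabla U-\chi Ub)\cdot\nabla\phi\big\}\le0\qquad\mbox{for all nonnegative }\phi\in C_0^\infty(Q).
\]
After reflection of $U$ and of the vector field $b$, this is (\ref{l1}).

To verify (\ref{l2}), take $y_0\in\partial\cH$, or $y_0=0$ if $\cH=\R^3$. Let $\zeta$ be as in Lemma \ref{lem_liou} and put
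\[
\Phi_k(t):=\int_{\cH}\Big\{U^p(\mu|b_k|^2+\eta U)\zeta^{2p+2}-b_k\cdot\nabla(U^p\zeta^{2p+2})-C_\star|\nabla\zeta|^{2p+2}\Big\}(y,t)\,dy.
\]
Clearly $\Phi_k(t)\le0$ for $t\notin\cT$. For a.e.~$t\in\cT$ we have $U(\cdot,t)\in W^{1,2}_{loc}(\R^3)$, so that Lemma \ref{lem_stat}, dominated convergence and Lemma \ref{lem_ell} give $\limsup_k\Phi_k(t)\le0$. Here we use that in the half-space case, by symmetry, all integrals over $\R^3$ are twice those over $\cH$.

The functions $\Phi_k$ have a common integrable majorant. Fatou's lemma thus yields $\limsup_k\int\Phi_k\,dt\le0$, and (\ref{l2}) follows by weak lower semicontinuity. Lemma \ref{lem_liou} now shows that $U\equiv0$, contrary to Lemma \ref{lem_comp}.
\qed

\section{Global existence and boundedness. Proofs of Theorems \ref{T1} and \ref{T2}}\label{S7}

We set $D_0:=1/\eps_0$ and return to (\ref{0}). Lemma \ref{lem_main} translates into a pointwise inequality in which the initial data appear only through a lower bound for $v$.

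\begin{lem}\label{lem_point}
Let $D\ge D_0$ and $\theta:=D^{-1/4}$. If $0\le t_1<T<\tm$ and $v\ge\underline v>0$ in $\bom\times[t_1,T]$, then
\[
u(x,t)\le\frac{A}{\min\{1,t-t_1\}}\Big(\frac{v(x,t)}{\underline v}\Big)^\theta\qquad\mbox{for all $x\in\bom$ and } t\in(t_1,T],
\]
where $A:=4D^3+D\|B_1\|_{L^\infty}^{1/2}+D\|B_2\|_{L^\infty}/\underline v$.
\end{lem}
\proof
Let $\psi(t):=\min\{1,t-t_1\}$, and let $(x_0,t_0)$ be a maximum point of $\psi uv^{-\theta}$ in $\bom\times[t_1,T]$. It suffices to show that $\psi(t_0)u(x_0,t_0)\le A$.

Suppose this fails, and put $\eps:=\frac1D$ and $\ell^2:=D/u(x_0,t_0)$. Then $\ell^2\le D\psi(t_0)/A$, so that
\[
\ell\le\frac\eps2,\qquad \frac{\ell^2}\eps\le\frac\eps4\psi(t_0),\qquad \ell^4B_1\le1,\qquad \ell^2B_2\le\underline v.
\]
In particular, $\psi\ge(1-\frac\eps4)\psi(t_0)>0$ on $[t_0-\ell^2/\eps,t_0]$. For $y\in\ell^{-1}(\bom-x_0)$ and $t\in[-\frac1\eps,0]$ we define
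\[
U(y,t):=\frac{u(x_0+\ell y,t_0+\ell^2t)}{u(x_0,t_0)},\qquad V(y,t):=e^{\ell^2t}\,\frac{v(x_0+\ell y,t_0+\ell^2t)}{v(x_0,t_0)}.
\]
From (\ref{0}) we obtain
\[
U_t=\Delta U-\chi\nabla\cdot(U\nabla\ln V)-\ell^2vU+\eps\ell^4B_1,\qquad \eps V_t=\Delta V+\Big(U+\frac{\eps\ell^2B_2}v\Big)V,
\]
and hence (\ref{N1}) and (\ref{N2}). By the choice of $(x_0,t_0)$,
\[
U\le\Big(1-\frac\eps4\Big)^{-1}e^{\theta\eps/4}\,V^\theta\le(2V)^\theta.
\]
Thus $(U,V)$ is an $\eps$-normalized pair, which contradicts Lemma \ref{lem_main}.
\qed

Since $\theta\le\frac13$, this makes the production term subcritical with respect to the mass of $v$.

\begin{lem}\label{lem_v}
Let $D$ and $\theta$ be as in Lemma \ref{lem_point}. Suppose that $u\le Mv^\theta$ and $\io v\le M$ on $(t_1,\tm)$ for some $M>0$ and $t_1\in(0,\tm)$. Then $u$ and $v$ are bounded in $\Omega\times(0,\tm)$. If $\tm=\infty$, then $\limsup_{t\to\infty}\|v(\cdot,t)\|_{L^\infty(\Omega)}$ is bounded in terms of $M$, $D$, $\Omega$ and $\|B_2\|_{L^\infty}$.
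\end{lem}
\proof
Let $y(t):=\|v(\cdot,t)\|_{L^\infty(\Omega)}$ and $a:=\frac12+\theta<1$. Then $\|uv\|_{L^2(\Omega)}\le M^{3/2}y^a$ on $(t_1,\tm)$. The $L^2$-$L^\infty$ estimate for the Neumann heat semigroup (\cite{Win10}) gives
\[
y(t)\le e^{-(t-t_1)}y(t_1)+\|B_2\|_{L^\infty}+c_1M^{\frac32}\int_{t_1}^t\big(1+(t-s)^{-\frac34}\big)e^{-(t-s)}y^a(s)\,ds.
\]
Taking suprema over compact intervals shows that $y$ is bounded, and hence so is $u$. If $\tm=\infty$, then $\overline y:=\limsup_{t\to\infty}y(t)$ satisfies $\overline y\le\|B_2\|_{L^\infty}+c_2M^{3/2}\overline y^{\,a}$.
\qed

\proofof{Theorem \ref{T1}}
Suppose that $\tm<\infty$. By (\ref{basic}) and Lemma \ref{lem_point}, $\frac1v$ is bounded and the hypotheses of Lemma \ref{lem_v} hold on $(\frac12\tm,\tm)$. Thus $u$ and $v$ are bounded. By the gradient estimates for the heat semigroup (\cite{Win10}), $v$ is then also bounded in $W^{1,r}(\Omega)$ for each $r>3$. This contradicts Lemma \ref{lem_loc}.
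\qed

\proofof{Theorem \ref{T2}}
By Lemma \ref{lem_basic}, for $t\ge2$ the function $v$ has a positive lower bound independent of the initial data. Lemma \ref{lem_point} with $t_1=2$ and Lemma \ref{lem_basic} then provide $M>0$, again independent of the initial data, such that $u\le Mv^\theta$ and $\io v\le M$ for all large $t$. The claim follows from Lemma \ref{lem_v}.
\qed

\section{Stabilization for constant sources. Proof of Theorem \ref{T3}}\label{S8}

Once boundedness is known, convergence follows from a Lyapunov functional of the familiar Lotka--Volterra type, which is applied to a logistic variant of (\ref{0}) in \cite{LX}. For $\chi<\frac2n$, stabilization under smallness conditions on constant sources was obtained in \cite{ShenLi}.

\medskip
\proofof{Theorem \ref{T3}}
Let $v_\star:=B_1+B_2$ and $u_\star:=B_1/v_\star$. A direct computation shows that
\begin{align*}
\frac d{dt}\io\big(u-u_\star\ln u+v-v_\star\ln v\big)
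&=-\io\Big\{u_\star|\nabla\ln u|^2-\chi u_\star\nabla\ln u\cdot\nabla\ln v+Dv_\star|\nabla\ln v|^2\Big\}\\
&\quad-B_1\io\frac{(u-u_\star)^2}{u_\star u}-B_2\io\frac{(v-v_\star)^2}{v_\star v}.
\end{align*}
The expression in braces is nonnegative by (\ref{stab}), and the functional is bounded from below. As $u$ and $v$ are bounded by Theorem \ref{T2}, it follows that
\begin{equation}\label{int}
\int_1^\infty\!\!\io\big\{(u-u_\star)^2+(v-v_\star)^2\big\}<\infty.
\end{equation}
By Theorem \ref{T2} and semigroup estimates, $\nabla\ln v$ is bounded for $t\ge1$. Parabolic H\"older estimates (\cite{LSU}) thus show that $u$ and $v$ are uniformly continuous in $\bom\times[2,\infty)$. Together with (\ref{int}), this implies uniform convergence.
\qed

\section{Appendix: Two gradient estimates for the Neumann heat equation}

We include proofs of two essentially known estimates, in the notation of Section \ref{S3}, because we need them without convexity. By scaling it suffices to consider $\cO=\Omega$.

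There is $\kappa>0$ such that on $\pO$ we have $\partial_\nu|\nabla f|^2\le2\kappa|\nabla f|^2$ whenever $f$ is $C^2$ and $\partial_\nu f=0$ (\cite[Lemma 4.2]{MS}). Enlarging $\kappa$, we may also assume that $(y-x)\cdot\nu(y)\ge-\kappa|y-x|^2$ for $x\in\bom$ and $y\in\pO$. We fix $\omega\in C^\infty(\bom)$ with
\[
1\le\omega\le2\quad\mbox{in }\Omega,\qquad \partial_\nu\omega\ge2\kappa\omega\quad\mbox{on }\pO.
\]

\begin{lem}\label{lem_A1}
There exists $C>0$ such that for $0<s\le\ell^{-2}$,
\[
|\nabla P_s\varphi|^2\le CP_s[|\nabla\varphi|^2]\qquad\mbox{and}\qquad |\nabla P_s\varphi|^2\le\frac CsP_s[\varphi^2].
\]
The first inequality holds for all $\varphi\in C^2(\overline{\cO})$ with $\partial_\nu\varphi=0$, and the second for all $\varphi\in C^0(\overline{\cO})$.
\end{lem}
\proof
For $z:=P_s\varphi$, the function $q:=|\nabla z|^2/\omega$ satisfies $\partial_\nu q\le0$ and
\[
q_s-\Delta q=-\frac2\omega|\nabla^2z|^2-4(\nabla^2z\,\nabla z)\cdot\nabla\frac1\omega-|\nabla z|^2\Delta\frac1\omega\le c_1q.
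\]
The first inequality follows by comparison. Applying it to $P_\sigma\varphi$, we obtain the second from
\[
P_s[\varphi^2]-(P_s\varphi)^2=2\int_0^sP_{s-\sigma}\big[|\nabla P_\sigma\varphi|^2\big]\,d\sigma\ge c_2s\,|\nabla P_s\varphi|^2.
\]
\qed

The second estimate is that of \cite{SZ}, with a cut-off function adapted to the boundary.

\begin{lem}\label{lem_A2}
There exists $C>0$ such that if $r\le\ell^{-1}$, and if $z_t=\Delta z$ and $0<z\le M$ in $Q_r(x,t)$ with $\partial_\nu z=0$ on $\partial\cO$, then
\[
|\nabla z(x,t)|\le\frac Cr\,z(x,t)\ln\frac{eM}{z(x,t)}\le\frac{CM}r.
\]
\end{lem}
\proof
Halving $r$, we may assume that $z$ is smooth and positive in $\overline{Q_r(x,t)}$. The function $f:=\ln\ln\frac{eM}z\ge0$ solves $f_s=\Delta f-(e^f-1)|\nabla f|^2$. Hence $q:=|\nabla f|^2$ satisfies
\[
q_s\le\Delta q-2(e^f-1)\nabla f\cdot\nabla q-2e^fq^2.
\]
Let
\[
\psi(y,s):=\frac1{\omega(y)}\Big(1-\frac{\omega(y)|y-x|^2+t-s}{r^2}\Big)_+^2,\qquad s\le t.
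\]
Where $\psi>0$ we have $|\psi_s|+|\Delta\psi|+|\nabla\psi|^2/\psi\le c_1r^{-2}$, and our choice of $\omega$ ensures that $\partial_\nu(\psi q)\le0$ on $\pO$. At a positive maximum of $\psi q$, even one on $\pO$, we therefore have $\nabla(\psi q)=0$ and $(\partial_s-\Delta)(\psi q)\ge0$. At such a point,
\[
2e^f\psi q^2\le2c_1r^{-2}q+2e^fq^{\frac32}|\nabla\psi|.
\]
Dividing by $2e^fq$ gives $\psi q\le c_1r^{-2}+r^{-1}\sqrt{c_1\psi q}$, and thus $\psi q\le c_2r^{-2}$. As $\psi(x,t)\ge\frac12$, the claim follows.
\qed

\begin{thebibliography}{99}

\bibitem{AH} J.~Ahn and S.~Hwang. Boundedness in 2D fully parabolic Keller--Segel--fluid system with signal-dependent sensitivity. Preprint, arXiv:2612.21636, 2026.

\bibitem{AKL} J.~Ahn, K.~Kang, and J.~Lee. Global well-posedness of logarithmic Keller--Segel type systems. {\em J. Differential Equations}, 287:185--211, 2021.

\bibitem{Amann} H.~Amann. Dynamic theory of quasilinear parabolic systems III. Global existence. {\em Math. Z.}, 202:219--250, 1989.

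\bibitem{BV} M.-F.~Bidaut-V\'eron. Initial blow-up for the solutions of a semilinear parabolic equation with source term. In {\em \'Equations aux d\'eriv\'ees partielles et applications}, pages 189--198. Gauthier-Villars, Paris, 1998.

\bibitem{Freitag} M.~Freitag. Global solutions to a higher-dimensional system related to crime modeling. {\em Math. Methods Appl. Sci.}, 41:6326--6335, 2018.

\bibitem{FS16} K.~Fujie and T.~Senba. Global existence and boundedness of radial solutions to a two dimensional fully parabolic chemotaxis system with general sensitivity. {\em Nonlinearity}, 29:2417--2450, 2016.

\bibitem{FS18} K.~Fujie and T.~Senba. A sufficient condition of sensitivity functions for boundedness of solutions to a parabolic-parabolic chemotaxis system. {\em Nonlinearity}, 31:1639--1672, 2018.

\bibitem{GS2} B.~Gidas and J.~Spruck. A priori bounds for positive solutions of nonlinear elliptic equations. {\em Comm. Partial Differential Equations}, 6:883--901, 1981.

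\bibitem{GS1} B.~Gidas and J.~Spruck. Global and local behavior of positive solutions of nonlinear elliptic equations. {\em Comm. Pure Appl. Math.}, 34:525--598, 1981.

\bibitem{GSC} P.~Gyrya and L.~Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. {\em Ast\'erisque}, 336, 2011.

\bibitem{JY} Y.~Jiang and L.~Yang. Global solvability and stabilization in a three-dimensional cross-diffusion system modeling urban crime propagation. {\em Acta Appl. Math.}, 178, 2022.

\bibitem{KT} A.~Kor\'anyi and J.~C.~Taylor. Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces. {\em Proc. Amer. Math. Soc.}, 94:273--278, 1985.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva. {\em Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{LX} B.~Li and T.~Xiang. Roles of logistic source in a singular chemotaxis urban crime model. Preprint, arXiv:2609.25896, 2026.

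\bibitem{MS} N.~Mizoguchi and Ph.~Souplet. Nondegeneracy of blow-up points for the parabolic Keller--Segel system. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:851--875, 2014.

\bibitem{Moser} J.~Moser. A Harnack inequality for parabolic differential equations. {\em Comm. Pure Appl. Math.}, 17:101--134, 1964.

\bibitem{PQS} P.~Pol\'a\v{c}ik, P.~Quittner, and Ph.~Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations. {\em Indiana Univ. Math. J.}, 56:879--908, 2007.

\bibitem{RW} N.~Rodr\'iguez and M.~Winkler. On the global existence and qualitative behaviour of one-dimensional solutions to a model for urban crime. {\em European J. Appl. Math.}, 33:919--959, 2022. arXiv:1903.06331.

\bibitem{ShenLi} J.~Shen and B.~Li. Mathematical analysis of a continuous version of statistical models for criminal behavior. {\em Math. Methods Appl. Sci.}, 43:409--426, 2020.

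\bibitem{Short} M.~B.~Short, M.~R.~D'Orsogna, V.~B.~Pasour, G.~E.~Tita, P.~J.~Brantingham, A.~L.~Bertozzi, and L.~B.~Chayes. A statistical model of criminal behavior. {\em Math. Models Methods Appl. Sci.}, 18:1249--1267, 2008.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. {\em Ann. Mat. Pura Appl.}, 146:65--96, 1987.

\bibitem{SZ} Ph.~Souplet and Q.~S.~Zhang. Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds. {\em Bull. London Math. Soc.}, 38:1045--1053, 2006.

\bibitem{TW} Y.~Tao and M.~Winkler. Global smooth solutions in a two-dimensional cross-diffusion system modeling propagation of urban crime. {\em Commun. Math. Sci.}, 19:829--849, 2021.

\bibitem{WWF} Q.~Wang, D.~Wang, and Y.~Feng. Global well-posedness and uniform boundedness of urban crime models: One-dimensional case. {\em J. Differential Equations}, 269:6216--6235, 2020.

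\bibitem{Win10} M.~Winkler. Aggregation vs.~global diffusive behavior in the higher-dimensional Keller--Segel model. {\em J. Differential Equations}, 248:2889--2905, 2010.

\bibitem{Win19} M.~Winkler. Global solvability and stabilization in a two-dimensional cross-diffusion system modeling urban crime propagation. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 36:1747--1790, 2019.

\end{thebibliography}
\end{document}
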